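\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{leftmargin=*,label=(\roman*)}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{nrem}{Remark}

\newcommand{\dslash}{/\mkern-6mu/}
\newcommand{\Diff}{\mathrm{Diff}^+}
\newcommand{\BDiff}{\mathrm{BDiff}^+}
\newcommand{\Homeo}{\mathrm{Homeo}^+}
\newcommand{\BHomeo}{\mathrm{BHomeo}^+}
\newcommand{\TopO}{\mathrm{Top/O}}
\newcommand{\BTop}{\mathrm{BTop}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Out}{\mathrm{Out}}
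\newcommand{\oH}{\mathrm{H}}
\newcommand{\oT}{\mathrm{T}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\Zk}{\bfZ[\tfrac1k]}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Exotic manifold bundles outside the stable range]{Characteristic classes of exotic manifold bundles outside the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed connected oriented manifold of dimension $d\ge5$ and $\Sigma$ a homotopy $d$-sphere of order $k$. We prove that smooth oriented bundles with fibre $M$ and with fibre $M\sharp\Sigma$ have the same ring of characteristic classes once $k$ is inverted. This removes the restrictions on the degree, on the parity of $d$, and on the fundamental group from a theorem of Krannich. We also prove the converse: for every $\Sigma$, every prime dividing $k$ has to be inverted. In even dimensions this is already the case for $M=S^d$.
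\end{abstract}

\maketitle

Taking the connected sum of a closed oriented $d$-manifold $M$ with an element $\Sigma$ of the finite group $\Theta_d$ of homotopy spheres \cite{KM} alters its smooth structure only on a disc. It is natural to ask whether this is noticed by the characteristic classes of smooth $M$-bundles, that is, by the cohomology of $\BDiff(M)$. Krannich \cite{Kra} deduced from the work of Galatius--Randal-Williams \cite{GRW} that $\BDiff(M)$ and $\BDiff(M\sharp\Sigma)$ have the same homology away from the order of $\Sigma$ under three assumptions: $d=2n\ge6$ is even, $M$ is simply connected (or, more generally, $\bfZ[\pi_1M]$ has finite unitary stable rank), and the degree is at most $(g-3)/2$, where $g$ is the number of summands $S^n\times S^n$ that can be split off $M$. He left open what happens outside this range. Our first result says that none of the three assumptions is needed.

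\begin{bigthm}\label{thm:A}
Let $M$ be a closed connected oriented manifold of dimension $d\ge5$ and let $\Sigma\in\Theta_d$ have order $k$. There are maps
\[\BDiff(M)\lra Y\longleftarrow\BDiff(M\sharp\Sigma)\]
of spaces over $\BHomeo(M)$ whose homotopy fibres are $\Zk$-acyclic. In particular,
\[\oH_*(\BDiff(M);\Zk)\cong\oH_*(\BDiff(M\sharp\Sigma);\Zk)\quad\text{in all degrees.}\]
\end{bigthm}

\begin{nrem}
It follows that the two cohomology rings are isomorphic as algebras over $\oH^*(\BHomeo(M);\Zk)$, and that $\Zk$ may be replaced by any local system of $\Zk$-modules on $\BHomeo(M)$. Theorem~\ref{thm:general} is a version for arbitrary changes of the smooth structure.
\end{nrem}

The rest of the paper shows that the coefficients are optimal. For $M=\sharp^g(S^n\times S^n)$, Krannich \cite{Kra} found particular spheres for which one has to invert $2$ (in infinitely many dimensions) or $3$ (in dimension $10$). We treat all spheres and all primes. In even dimensions, the simplest choice of $M$ suffices.

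\begin{bigthm}\label{thm:B}
Let $\Sigma\in\Theta_{2n}$ with $2n\ge6$ and let $p$ be a prime. The spaces $\BDiff(S^{2n})$ and $\BDiff(\Sigma)$ are related by a zig-zag of $\bfF_p$-homology isomorphisms if and only if $p$ does not divide the order of $\Sigma$. In particular, they are homotopy equivalent only if $\Sigma$ is the standard sphere.
\end{bigthm}

If we allow a fundamental group, then a single manifold in each dimension detects all homotopy spheres at all primes, and it does so in the first homology group. Recall that $\Theta_5=\Theta_6=0$.

\begin{bigthm}\label{thm:C}
For every $d\ge7$, there are an oriented $T^{d-1}$-bundle $M$ over $S^1$ and an integer $r\ge1$ such that
\begin{enumerate}
\item the torsion subgroup of $\oH_1(\BDiff(M);\bfZ)$ is annihilated by $r$, and
\item if $\Sigma\in\Theta_d$ has order $k$, then $\oH_1(\BDiff(M\sharp\Sigma);\bfZ)$ has an element of order $rk$.
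\end{enumerate}
\end{bigthm}

\begin{bigcor}\label{cor:D}
For $\Sigma\in\Theta_d$ with $d\ge5$ and a subring $R\subset\bfQ$, the following are equivalent, where $M$ ranges over closed connected oriented $d$-manifolds.
\begin{enumerate}
\item The order of $\Sigma$ is invertible in $R$.
\item For all $M$, the spaces $\BDiff(M)$ and $\BDiff(M\sharp\Sigma)$ are related by a zig-zag of $R$-homology isomorphisms.
\item For all $M$, the groups $\oH_1(\BDiff(M);R)$ and $\oH_1(\BDiff(M\sharp\Sigma);R)$ are isomorphic.
\end{enumerate}
For even $d$, they are also equivalent to the case $M=S^d$ of (ii).
\end{bigcor}

\begin{nrem}\
\begin{enumerate}
\item The idea of combining smoothing theory with localisation goes back to Dwyer--Szczarba \cite{DS}, whose work gives the analogue of Theorem~\ref{thm:A} for the identity components of the diffeomorphism groups. What we add is a comparison that is equivariant for homeomorphisms and so applies to the full groups.
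\item Examples of homotopy spheres for which $\BDiff(\Sigma)$ and $\BDiff(S^{2n})$ have different homotopy groups are due to Habegger--Szczarba \cite{HS} and Krannich \cite{Kra}. We prove Theorem~\ref{thm:B} by obstructing a homotopy coherent action of an $n$-torus on $\Sigma$. Relating symmetries of $\Sigma$ to stable homotopy theory is a classical theme in work of Lee, Schultz, and Stolz (see \cite{Qui}), and homotopy coherent actions of finite groups on spheres, including exotic ones, are studied by Krannich--Randal-Williams \cite{KrRW}.
\item Theorem~\ref{thm:C} exploits that finite symmetries of an aspherical manifold need not survive a connected sum with $\Sigma$, as in work of Farrell--Jones \cite{FJ90} and Bustamante--Tshishiku \cite{BT}. The closest earlier result is the computation of $\pi_0\Diff(T^d\sharp\Sigma)$ by Bustamante--Krannich--Kupers--Tshishiku \cite{BKKT}. There the dependence on $\Sigma$ disappears after abelianising and inverting $2$.
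\item Theorem~\ref{thm:B} does not exclude an abstract isomorphism of homology groups. We also do not determine which primes are needed if $d$ is odd and one only admits simply connected $M$.
\end{enumerate}
\end{nrem}

\section{Smoothing theory and fibrewise localisation}

We recall how smoothing theory describes $\BDiff(M)$ by a space of lifts, localise this space, and deduce Theorem~\ref{thm:A}. In this section, $M$ is a closed connected oriented smooth manifold of dimension $d\ge5$.

\subsection{Smoothing theory}
Let $L$ be the space of lifts of the topological tangent bundle $M\to\BTop(d)$ along the fibration $\BO(d)\to\BTop(d)$, whose fibre we denote by $F_d$. Forming this space in each fibre of the universal oriented topological $M$-bundle gives a fibration $L\dslash\Homeo(M)\to\BHomeo(M)$ with fibre $L$. We use the following facts from \cite[Essays IV and V]{KS} and \cite{BL}.
\begin{enumerate}[label=(S\arabic*)]
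\item\label{S1} The map $\BO\to\BTop$ is a principal fibration. Its fibre $\TopO$ is a $2$-connected infinite loop space with finite homotopy groups, and $\pi_i\TopO\cong\Theta_i$ for $i\ge5$. The stabilisation map $F_d\to\TopO$ is $(d+2)$-connected.
\item\label{S2} A smooth structure $N$ on the topological manifold $M$ gives a point $s_N\in L$, and $\BDiff(N)\to L\dslash\Homeo(M)$ is an equivalence onto the component of $s_N$.
\item\label{S3} The set $\pi_0L$ is a torsor over $[M,\TopO]$, compatibly with the actions of homeomorphisms on both. If $c\colon M\to S^d$ has degree one, then $[s_{M\sharp\Sigma}]=[s_M]+c^*\Sigma$.
\end{enumerate}

\subsection{Localising the space of lifts}
Fix $k\ge1$. Fibrewise localisation \cite[I.8, V]{BK} provides a factorisation $\BO(d)\to B'\to\BTop(d)$ which on fibres is the localisation $F_d\to F_d[\frac1k]$. Let $L'$ be the space of lifts of $M\to\BTop(d)$ to $B'$. Since the factorisation does not involve $M$, the induced map $\lambda\colon L\to L'$ is the fibre of a map
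\[L\dslash\Homeo(M)\lra L'\dslash\Homeo(M)\]
over $\BHomeo(M)$. We indicate the path component of a point by a subscript.

\begin{lem}\label{lem:local}\
\begin{enumerate}
\item If $[s]=[s_M]+\alpha$ with $k\alpha=0$, then $\lambda(s)$ and $\lambda(s_M)$ lie in the same component.
\item For all $s\in L$, the homotopy fibre of $\lambda\colon L_s\to L'_{\lambda(s)}$ is $\Zk$-acyclic.
\end{enumerate}
\end{lem}
\begin{proof}
The map $F_d\to\TopO$ and its localisation are $(d+2)$-connected and $M$ has dimension $d$. Hence $\pi_0$ and $\pi_1$ of $L$ and $L'$ do not change if we replace $\BO(d)\to\BTop(d)$ by $\BO\to\BTop$. The pullback of this principal fibration to $M$ is trivialised by $s_M$, so on $\pi_0$ and $\pi_1$ we may identify $\lambda$ with
\[\Map(M,\TopO)\lra\Map(M,\TopO[\tfrac1k]).\]
Having finite homotopy groups, $\TopO$ is the product of $\TopO[\frac1k]$ and of its localisations at the primes dividing $k$. The displayed map is therefore the projection onto a factor. On components it is the localisation of the finite abelian group $[M,\TopO]$ away from $k$, which proves (i). It is also surjective on fundamental groups at all basepoints, so the homotopy fibre $\Phi$ in (ii) is connected.

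It follows that $\Phi$ is a component of the space of sections of a fibration over $M$, whose fibre $C$ is the homotopy fibre of $F_d\to F_d[\frac1k]$. Call an abelian group \emph{$k$-primary} if each element is annihilated by a power of $k$. The space $C$ is simply connected and its homotopy groups are $k$-primary. Choose a finite CW structure on $M$. The restriction of sections along the attachment of a $j$-cell is a fibration whose fibre over the given section is $\Omega^jC$. By induction over the cells, $\pi_i\Phi$ is $k$-primary for $i\ge2$, and $\pi_1\Phi$ is a finitely iterated extension of $k$-primary abelian groups. Thus both the universal cover of $\Phi$ and $B\pi_1\Phi$ are $\Zk$-acyclic, and so is $\Phi$ by the Serre spectral sequence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
For $\alpha\in[M,\TopO]$ and a smooth structure $N$ on $M$, we write $\Diff(N;\alpha)\subset\Diff(N)$ for the stabiliser of $\alpha$. It has finite index, as $[M,\TopO]$ is finite.

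\begin{thm}\label{thm:general}
Let $N$ be a smooth structure on $M$ with $[s_N]=[s_M]+\alpha$ and $k\alpha=0$. There are maps $\BDiff(M;\alpha)\to Y\leftarrow\BDiff(N;\alpha)$ over $\BHomeo(M)$ whose homotopy fibres are $\Zk$-acyclic.
\end{thm}
\begin{proof}
Let $G\subset\Homeo(M)$ be the group of homeomorphisms that fix $\alpha$ and $[s_M]$. It is a union of components, and by \ref{S3} it is also the group of those that fix $\alpha$ and $[s_N]$. So \ref{S2} gives
\[\BDiff(M;\alpha)\simeq L_{s_M}\dslash G\quad\text{and}\quad\BDiff(N;\alpha)\simeq L_{s_N}\dslash G.\]
By Lemma~\ref{lem:local}\,(i), $\lambda$ maps both spaces to $Y=L'_{\lambda(s_M)}\dslash G$. Taking homotopy orbits does not change homotopy fibres, so these are $\Zk$-acyclic by Lemma~\ref{lem:local}\,(ii).
\end{proof}

By Hopf's theorem, any two maps $M\to S^d$ of degree one are homotopic. The class $\alpha=c^*\Sigma$ is thus fixed by all of $\Homeo(M)$. It is annihilated by the order of $\Sigma$, so Theorem~\ref{thm:A} is the case $N=M\sharp\Sigma$ of Theorem~\ref{thm:general}.

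\section{Homotopy coherent torus actions}

To prove Theorem~\ref{thm:B}, we transport the rotations of $S^{2n}$ by the standard maximal torus $T\subset\SO(2n)$ along a hypothetical zig-zag to $\Sigma$. We then find a homotopy fixed point, identify its tangential representation, and show that such a fixed point cannot exist if $p$ divides the order of $\Sigma$.

In this section, cohomology has coefficients in $\bfF_p$ unless indicated, and $X^\wedge$ is the $p$-completion of \cite{BK}. This functor turns $\bfF_p$-homology isomorphisms into equivalences and takes values in $\oH_*(-;\bfF_p)$-local spaces. It preserves fibre sequences of connected spaces in which the fundamental group of the base acts trivially on the $\bfF_p$-homology of the fibre \cite[II.5.1]{BK}. For nilpotent $X$, the map $X\to X^\wedge$ is an $\bfF_p$-homology isomorphism, and if $X$ is simple and of finite type, then $\pi_iX^\wedge=\pi_iX\otimes\bfZ_p$.

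\subsection{Homotopy fixed points}
Call a space \emph{even} if it is nonempty, its components are simply connected and $p$-complete, and its cohomology is finite-dimensional and concentrated in even degrees. The next lemma is an instance of the fixed point theory of Dwyer--Wilkerson \cite{DW94}. We derive it from the following properties of Lannes' functor $\oT_V$, for $V$ a group of order $p$.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\oT_V$ is exact and preserves modules concentrated in even degrees \cite[Ch.\,2]{Lan}. It takes finite morphisms between finitely generated unstable algebras to finite morphisms \cite{DW98}.
\item\label{T2} If $\oH^*E$ and $\oT_V\oH^*E$ are of finite type and the latter vanishes in degree $1$, then the natural map $\oT_V\oH^*E\to\oH^*\Map(BV,E^\wedge)$ is an isomorphism \cite[Ch.\,3]{Lan}.
\end{enumerate}

\begin{lem}\label{lem:section}
Every fibration over $BT$ with even fibre has a section.
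\end{lem}
\begin{proof}
We first claim that if some torus acts on an even space $F$ and $V$ is a subgroup of order $p$, then the space of homotopy fixed points $F^{hV}$ is even. We may assume that $F$ is connected. Choose a circle $S$ in the torus containing $V$ and set $E=F\dslash S$. Then $\oH^*E$ is concentrated in even degrees and free of finite positive rank over $\oH^*BS$. By \ref{T1} and \ref{T2}, the map
\[\Map(BV,E^\wedge)\lra\Map(BV,BS^\wedge)\simeq\mathrm{Hom}(V,S)\times BS^\wedge\]
induces a finite injective morphism of evenly graded cohomology rings. The preimage $E'$ of the component of the inclusion $V\subset S$ is therefore nonempty, and $\oH^*E'$ is an evenly graded finitely generated $\oH^*BS$-module. The fibre of $E'\to BS^\wedge$ is $F^{hV}$.

The topological group $BV$ acts on both mapping spaces by translation in the source, and the orbit map of the inclusion is the canonical map $BV\to BS^\wedge$. The pullback of $E'$ along this map is thus $BV\times F^{hV}$. As $\oH^*BV$ is free over $\oH^*BS$, the Eilenberg--Moore spectral sequence gives an isomorphism of $\oH^*BV$-modules
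\[\oH^*BV\otimes\oH^*F^{hV}\cong\oH^*BV\otimes_{\oH^*BS}\oH^*E'.\]
So $\oH^*F^{hV}\cong\bfF_p\otimes_{\oH^*BS}\oH^*E'$ is finite-dimensional and evenly graded. As a homotopy limit of local spaces, $F^{hV}$ is $\oH_*(-;\bfF_p)$-local. The components of a local space with $\oH^1=0$ are simply connected and $p$-complete \cite[\S\S4--5]{Bou}, and the claim follows.

Now write the given fibration as $F\dslash T\to BT$. Since the torus $T/V$ acts on $F^{hV}$, the claim shows inductively that $F^{hA}$ is even for every finite $p$-subgroup $A\subset T$. Let $A_j\subset T$ be the subgroup of elements annihilated by $p^j$, and $A_\infty=\bigcup_jA_j$. The sets $\pi_0F^{hA_j}$ are finite and nonempty, so $F^{hA_\infty}=\mathrm{holim}_jF^{hA_j}$ is nonempty. Finally, $F^{hT}\simeq F^{hA_\infty}$, because $BA_\infty\to BT$ is an $\bfF_p$-homology isomorphism and the fibration is pulled back from its completion.
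\end{proof}

\subsection{An obstruction from stable cohomotopy}
The Thom space of the vector bundle classified by $BT\to\BSO(2n)$ is $Z=(\mathbf{CP}^\infty)^{\wedge n}$. It is a stable retract of $BT$.

\begin{lem}\label{lem:thom}
Every based map $Z\to\TopO$ is nullhomotopic on the bottom cell $S^{2n}$.
\end{lem}
\begin{proof}
We use that $[BT,Q_0S^0]=0$. This is the Segal conjecture for tori in degree zero \cite{Fes}, and it follows from the case of finite groups as follows. The space $Q_0S^0$ has finite homotopy groups, so it suffices to consider its completion at an arbitrary prime $p$. With $A_j$ as above, we have $[BT,(Q_0S^0)^\wedge]=\lim_j[BA_j,(Q_0S^0)^\wedge]$; there is no $\lim^1$-term as the groups involved are profinite. By \cite{Car}, the $j$th group is the augmentation ideal of the Burnside ring of $A_j$, tensored with $\bfZ_p$. An element of the limit is thus determined by its numbers of fixed points $\mu(H)\in\bfZ_p$ for finite $H\subset A_\infty$, and $\mu(1)=0$. If $H\subset H'$ has index $p$, then for every $i\ge1$ the group $H'/H$ lies in a cyclic subgroup $H''/H\subset A_\infty/H$ of order $p^i$. This cyclic group acts freely on $U^H\setminus U^{H'}$ for every finite $H''$-set $U$, so $\mu(H)\equiv\mu(H')\bmod p^i$. Hence $\mu=0$.

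By the completion theorem \cite{AS}, $KO^0(BT)$ is the completed real representation ring of $T$, which injects into the completed complex one, and hence into rational cohomology. As $\TopO$ is rationally trivial, the composite $Z\to\TopO\to\mathrm{G/O}\to\BO$ is therefore nullhomotopic. So $Z\to\mathrm{G/O}$ lifts to $\mathrm{SG}\simeq Q_0S^0$ and is nullhomotopic by the first paragraph. This proves the lemma, since $\pi_{2n+1}\mathrm{G/Top}=0$ implies that $\pi_{2n}\TopO\to\pi_{2n}\mathrm{G/O}$ is injective.
\end{proof}

For $\Sigma\in\Theta_{2n}$ with $2n\ge6$, we abbreviate $\cM(\Sigma)=\BDiff(\Sigma)$ and $\cM_*(\Sigma)=\BDiff(\Sigma,*)$. The complement of an open disc in $\Sigma$ is diffeomorphic to $D^{2n}$, so evaluating and differentiating at the basepoint give fibre sequences
\begin{equation}\label{eq:fib}
\Sigma\lra\cM_*(\Sigma)\lra\cM(\Sigma)\quad\text{and}\quad X\lra\cM_*(\Sigma)\overset{\tau}{\lra}\BSO(2n),
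\end{equation}
where $X=\mathrm{BDiff}_\partial(D^{2n})$ does not depend on $\Sigma$ (cf.\,\cite[\S\S2--3]{Kra}). Both remain fibre sequences after completion.

\begin{prop}\label{prop:lift}
If the standard map $BT\to\BSO(2n)^\wedge$ lifts up to homotopy to $\cM_*(\Sigma)^\wedge$, then $p$ does not divide the order of $\Sigma$.
\end{prop}
\begin{proof}
Fix a disc $D\subset\Sigma$ centred at $*$ and a homeomorphism $\Sigma\cong S^{2n}$ that identifies $D$ smoothly with the lower hemisphere. The group $\Diff(\Sigma,*)$ is equivalent to its subgroup of diffeomorphisms that act on $D$ by a rotation. This subgroup lies in the group of homeomorphisms of $S^{2n}$ with the same property, which deformation retracts to $\SO(2n)$ by the Alexander trick. Consequently, the universal $\Sigma$-bundle over $\cM_*(\Sigma)$ is topologically isomorphic to the linear $S^{2n}$-bundle associated to $\tau$, relative to the common $D$-subbundle. The two fibrewise smooth structures give two lifts of the stable vertical tangent bundle along $\BO\to\BTop$ which agree on the $D$-subbundle. Their difference is a based map
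\[\mathrm{Th}(\tau)\lra\TopO\]
whose restriction to a fibre is $\pm\Sigma\in\pi_{2n}\TopO$.

Let $\sigma$ be the $p$-primary part of this element. Projecting to the factor $\TopO_{(p)}$ and taking adjoints, we obtain a map
\[\cM_*(\Sigma)\lra P=\big(\Omega^{2n}_\sigma\TopO_{(p)}\big)\dslash\SO(2n)\]
over $\BSO(2n)$. The fibre of $P\to\BSO(2n)$ is a connected simple space whose homotopy groups are finite $p$-groups. It is thus $p$-complete, and $P$ is the pullback of $P^\wedge\to\BSO(2n)^\wedge$. The assumed lift therefore induces a lift of $BT\to\BSO(2n)$ to $P$. This amounts to a based map $Z\to\TopO_{(p)}\to\TopO$ which restricts to $\sigma$ on the bottom cell, so $\sigma=0$ by Lemma~\ref{lem:thom}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
If $p$ does not divide the order of $\Sigma$, then Theorem~\ref{thm:A} provides a zig-zag. Conversely, a zig-zag induces an equivalence $\cM(S^{2n})^\wedge\simeq\cM(\Sigma)^\wedge$. Composing it with the map induced by the rotations of $S^{2n}$ gives
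\[f\colon\BSO(2n+1)\lra\cM(\Sigma)^\wedge.\]
We use $f$ to verify the hypothesis of Proposition~\ref{prop:lift}.

The map $\cM_*(\Sigma)^\wedge\to\cM(\Sigma)^\wedge$ is $2n$-connected, so the first Pontryagin class of $\tau$ is pulled back from a unique class $q\in\oH^4(\cM(\Sigma)^\wedge;\bfZ_p)$. Since $\oH^4(\BSO(2n+1);\bfZ_p)$ is free on $p_1$, we have $f^*q=u\cdot p_1$ for some $u\in\bfZ_p$. We claim that $u$ is a unit. From \eqref{eq:fib} we get an exact sequence
\[\pi_4X^\wedge\lra\pi_4\cM(\Sigma)^\wedge\overset{\tau_*}{\lra}\pi_4\BSO(2n)^\wedge\overset{\partial}{\lra}\pi_3X^\wedge\lra\pi_3\cM(\Sigma)^\wedge\lra0,\]
whose middle term is $\bfZ_p$. The space $X$ is a connected $H$-space. Its homotopy groups are finitely generated \cite{Kup} and rationally trivial below degree $2n-1$ \cite[Thm\,A]{KuRW}, so $\pi_3X^\wedge$ and $\pi_4X^\wedge$ are finite. For the standard sphere, the rotations give a section of $\tau$. Hence $\pi_3\cM(S^{2n})^\wedge\cong\pi_3X^\wedge$, and a generator $\gamma$ of $\pi_4\BSO(2n+1)\cong\pi_4\BSO(2n)$ maps to a generator of the $\bfZ_p$-module $\pi_4\cM(S^{2n})^\wedge/\text{torsion}$. As $\pi_3\cM(\Sigma)^\wedge$ and $\pi_3\cM(S^{2n})^\wedge$ have the same order, $\partial$ vanishes for $\Sigma$ as well, so $\tau_*$ identifies $\pi_4\cM(\Sigma)^\wedge/\text{torsion}$ with $\bfZ_p$. Therefore $\tau_*f_*\gamma$ is a unit multiple of $\gamma$. Evaluating $p_1$, which is nonzero on $\gamma$, shows that this unit is $u$.

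The completions of $\Sigma$ and of $\SO(2n)/T$ are even. By Lemma~\ref{lem:section}, we can thus first lift $f|_{BT}$ to a map $g\colon BT\to\cM_*(\Sigma)^\wedge$, and then lift $\tau g$ along $BT^\wedge\to\BSO(2n)^\wedge$ to a map $w\colon BT\to BT^\wedge$. In terms of the standard basis $x_1,\dots,x_n$ of $\oH^2(BT;\bfZ_p)$, write $w^*x_i=\sum_jw_{ij}x_j$. Then
\[\sum_i\Big(\sum_jw_{ij}x_j\Big)^2=g^*\tau^*p_1=(f^*q)|_{BT}=u\cdot\sum_ix_i^2.\]
The matrix $W=(w_{ij})$ therefore satisfies $W^tW=u\cdot\mathrm{id}$ and is invertible over $\bfZ_p$. As their targets are local, $g$ and $w$ extend over $BT^\wedge=K(\bfZ_p^n,2)$, and the extension of $w$ is an equivalence. The restriction of $gw^{-1}$ to $BT$ is a lift as in Proposition~\ref{prop:lift}, so $p$ does not divide the order of $\Sigma$.\qed

\section{Detecting exotic spheres in abelianised mapping class groups}

For a closed oriented manifold $F$, we write $\Gamma(F)=\pi_0\Diff(F)$, and $\widetilde\Gamma(F)$ for its quotient by pseudoisotopy. The group $\oH_1(\BDiff(F);\bfZ)$ is the abelianisation of $\Gamma(F)$. We fix $d\ge7$ and set
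\[m=d-1\quad\text{and}\quad e=2\cdot\prod_{i\le d+1}|\pi_i\TopO|.\]

\subsection{Aspherical manifolds}
Let $F$ be closed, oriented, and aspherical of dimension at least $6$, with poly-$\bfZ$ fundamental group $\pi$. We rely on three classical results.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The Whitehead groups $\mathrm{Wh}_1(\pi)$ and $\mathrm{Wh}_2(\pi)$ vanish \cite{Wald}.
\item\label{R2} A homotopy self-equivalence of $F\times D^i$ that is a homeomorphism on the boundary is homotopic to a homeomorphism relative to the boundary \cite[\S15B]{Wall}, \cite{FJ88}.
\item\label{R3} If $\dim F\ge7$, the group of isotopy classes of smooth pseudoisotopies of $F$ is an extension of $\mathrm{Wh}_2(\pi)$ by a quotient of the $\bfF_2$-vector space $\mathrm{Wh}_1^+(\pi;\bfZ/2)$ \cite{HW,Igu}.
\end{enumerate}
By smoothing theory, $\Omega(F)=\pi_1\Map(F,\TopO)$ is the group of concordance classes of smooth structures on $F\times[0,1]$ relative to the boundary, under stacking. By \ref{R1} and the $s$-cobordism theorem, each such structure is diffeomorphic to the product relative to $F\times\{0\}$. Restricting to the other end defines a homomorphism $\Omega(F)\to\widetilde\Gamma(F)$ which is natural in diffeomorphisms of $F$. Its image consists of the classes that are topologically pseudoisotopic to the identity, so \ref{R2} yields an exact sequence
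\begin{equation}\label{eq:torelli}
\Omega(F)\lra\widetilde\Gamma(F)\lra\Out(\pi).
\end{equation}

\begin{lem}\label{lem:exponent}
If $\dim F=d$, then $g^e=1$ for all $g$ in the kernel of $\Gamma(F)\to\Out(\pi)$.
\end{lem}
\begin{proof}
The skeletal filtration of $F$ shows that $e/2$ annihilates $\Omega(F)$. By \eqref{eq:torelli}, the class $g^{e/2}$ is pseudoisotopic to the identity, so its square is trivial by \ref{R1} and \ref{R3}.
\end{proof}

For $\Sigma\in\Theta_d$, let $\varphi_\Sigma\in\widetilde\Gamma(T^m)$ be the image of the smooth structure $(T^m\times[0,1])\sharp\Sigma$. The next lemma refines a part of the computation of $\widetilde\Gamma(T^m)$ by Hatcher \cite{Hat} and Hsiang--Sharpe \cite{HsS} (cf.\,\cite{BKKT}).

\begin{lem}\label{lem:retraction}
There is a homomorphism $\rho\colon\widetilde\Gamma(T^m)\to\SL_m(\bfZ)\times\Theta_d$ whose first component is the action on $\oH_1(T^m)$ and which satisfies $\rho(B\varphi_\Sigma)=(B,\Sigma)$ for all $B\in\SL_m(\bfZ)$ and $\Sigma\in\Theta_d$.
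\end{lem}
\begin{proof}
For $F=T^m$, the first map in \eqref{eq:torelli} is injective. Indeed, a smooth structure in its kernel is pulled back from the standard one along a homeomorphism of $T^m\times[0,1]$ that fixes the boundary. After composing with the diffeomorphism given by a loop of translations, this homeomorphism is homotopic to the identity relative to the boundary. By \ref{R2} it is then pseudoisotopic to the identity, which gives a concordance to the standard structure. Thus $\widetilde\Gamma(T^m)=\Omega(T^m)\rtimes\SL_m(\bfZ)$.

The translation-invariant framing of $T^m$ defines a framed bordism class $[T^m]\in\pi^s_m(T^m_+)$. It is fixed by $\SL_m(\bfZ)$, since this group changes the framing by constant matrices of positive determinant. As $\TopO$ is an infinite loop space, evaluation on $[T^m]$ defines an $\SL_m(\bfZ)$-invariant homomorphism $\Omega(T^m)\to\pi_{m+1}\TopO=\Theta_d$. The class of $(T^m\times[0,1])\sharp\Sigma$ is the pullback of $\Sigma$ along a degree one map $T^m\to S^m$, so it is sent to $\Sigma$. This homomorphism induces $\rho$ on the semidirect product.
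\end{proof}

\begin{lem}\label{lem:ends}
There is an isotopy invariant homomorphism $\kappa$ from the group of diffeomorphisms of $T^m\times\bfR$ that preserve the orientation and each end to $\widetilde\Gamma(T^m)$. It respects the actions on $\oH_1(T^m)$ and sends $(x,t)\mapsto(f(x),t+1)$ to $[f]$, for all $f\in\Diff(T^m)$.
\end{lem}
\begin{proof}
Given $h$, the region between $T^m\times\{a\}$ and $h(T^m\times\{0\})$ for $a\ll0$ is an $h$-cobordism, which is trivial by \ref{R1}. Hence some diffeomorphism agrees with $h$ near $+\infty$ and has the form $h'\times\mathrm{id}$ near $-\infty$. Two such diffeomorphisms differ by a pseudoisotopy, so $\kappa(h)=[h']$ is well defined and multiplicative. If $h$ is isotopic to the identity, then by isotopy extension it agrees near $T^m\times\{0\}$ with a compactly supported diffeomorphism. Using the latter on the negative half and $h$ on the positive half shows $\kappa(h)=1$. The remaining properties follow from the definition.
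\end{proof}

\subsection{A torus bundle}
Consider the polynomial $x\prod_{i=1}^{m-1}(x-10i)+(-1)^m$. It changes sign on each of the $m-1$ intervals $[10i-1,10i+1]$, and the product of its roots is $1$. Its companion matrix $A_0\in\SL_m(\bfZ)$ thus has distinct positive eigenvalues, one smaller than $1$ and the others larger. The centraliser $C\subset\SL_m(\bfZ)$ of $A_0$ is a discrete subgroup of $(\bfR^\times)^m$, so it is a finitely generated abelian group whose torsion is annihilated by $2$. Choose a generator $A$ of an infinite cyclic direct factor of $C$ such that $A_0$ is a positive power of $A$ modulo torsion. Then $1$ is not an eigenvalue of $A$, and we set
\[r=e\cdot|\det(A-1)|\quad\text{and}\quad B=A^r.\]
The eigenvalues of $B$ arise from those of $A_0$ by raising them to a common positive rational power. In particular, $B$ has centraliser $C$, does not have $1$ as an eigenvalue, and is not conjugate to $B^{-1}$.

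For $f\in\Diff(T^m)$, let $M_f$ be the quotient of $T^m\times\bfR$ by $D_f(x,t)=(f(x),t+1)$. The manifold in Theorem~\ref{thm:C} is $M=M_B$. It is aspherical with poly-$\bfZ$ fundamental group $\pi=\bfZ^m\rtimes_B\bfZ$. The subgroup $\bfZ^m$ is the kernel of $\pi\to\oH_1(\pi;\bfQ)$, so it is characteristic. Since $B$ is not conjugate to $B^{-1}$, every automorphism of $\pi$ induces the identity on $\pi/\bfZ^m$. The group of orientation-preserving automorphisms is thus $\bfZ^m\rtimes C$. The inner ones form the subgroup $(1-B)\bfZ^m\rtimes\langle B\rangle$, so
\[\Out^+(\pi)=\mathrm{coker}(1-B)\rtimes C/\langle B\rangle.\]

\begin{lem}\label{lem:split}
The homomorphism $\Gamma(M)\to\Out^+(\pi)$ is split surjective.
\end{lem}
\begin{proof}
Let $K\subset T^m$ be the group of fixed points of $B$. The group $K\rtimes C$ acts on $M$ by $(y,c)\cdot[x,t]=[cx+y,t]$. The element $B$ acts by $[x,t]\mapsto[x,t-1]$, which is isotopic to the identity, so we get a homomorphism $K\rtimes C/\langle B\rangle\to\Gamma(M)$. Its composite to $\Out^+(\pi)$ is the identity on the second factor, and on the first it is the isomorphism
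\[1-B\colon K=(1-B)^{-1}\bfZ^m/\bfZ^m\lra\bfZ^m/(1-B)\bfZ^m.\qedhere\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:C} and Corollary~\ref{cor:D}}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $I$ be the kernel of $\Gamma(M)\to\Out^+(\pi)$. Lemma~\ref{lem:split} gives
\[\oH_1(\BDiff(M);\bfZ)\cong\oH_1(I;\bfZ)_{\Out^+(\pi)}\oplus\mathrm{coker}(1-B)_C\oplus C/\langle B\rangle,\]
where the subscripts denote coinvariants. The first summand is annihilated by $e$ by Lemma~\ref{lem:exponent}. The second is a quotient of $\mathrm{coker}(1-A)$, so it is annihilated by $\det(A-1)$. The torsion of the third is the sum of $\bfZ/r$ and the torsion of $C$. This proves (i).

The manifold $M\sharp\Sigma$ is obtained by gluing the ends of $(T^m\times[0,1])\sharp\Sigma$ by $B$. It is therefore diffeomorphic to $M_f$ for a representative $f$ of $B\varphi_{\Sigma'}$, compatibly with the identifications of the fundamental groups with $\pi$. Here $\Sigma'=\pm\Sigma$, depending on conventions, so $\Sigma'$ has order $k$. An orientation-preserving diffeomorphism $g$ of $M_f$ induces the identity on $\pi/\bfZ^m$. It thus lifts to a diffeomorphism $\tilde g$ of $T^m\times\bfR$ that commutes with $D_f$, and the lift is unique up to powers of $D_f$. In particular, $\tilde g$ preserves each end and acts on $\oH_1(T^m)$ by an element of $C$. By Lemmas~\ref{lem:retraction} and~\ref{lem:ends}, we have $\rho\kappa(D_f)=(B,\Sigma')$, so $g\mapsto\rho\kappa(\tilde g)$ defines a homomorphism
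\[\psi\colon\Gamma(M\sharp\Sigma)\lra(C\times\Theta_d)/\langle(A^r,\Sigma')\rangle\]
to an abelian group.

Now isotope the diffeomorphism $[x,t]\mapsto[Ax,t]$ of $M$ so that it fixes the disc at which the connected sum is taken, and extend it by the identity to obtain $g\in\Gamma(M\sharp\Sigma)$. Its image in $\Out^+(\pi)$ is the class of $A$, which has order $r$. By Lemma~\ref{lem:exponent} for $F=M\sharp\Sigma$, the element $g$ has finite order. Moreover, $\psi(g)=(A,\theta)$ for some $\theta\in\Theta_d$. As $r$ annihilates $\Theta_d$, the $j$th power of $(A,\theta)$ equals the $l$th power of $(A^r,\Sigma')$ if and only if $j=rl$ and $l\Sigma'=0$. So $\psi(g)$ has order $rk$. The class of $g$ in $\oH_1(\BDiff(M\sharp\Sigma);\bfZ)$ therefore has finite order divisible by $rk$, and a multiple of it has order exactly $rk$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Theorem~\ref{thm:A} shows that (i) implies (ii), which in turn implies (iii). Suppose that (i) fails, so that $d\ge7$ and $R\subset\bfZ_{(p)}$ for a prime $p$ dividing the order of $\Sigma$. For $M$ and $r$ as in Theorem~\ref{thm:C}, the integer $r$ annihilates the torsion of $\oH_1(\BDiff(M);\bfZ_{(p)})$, but not that of $\oH_1(\BDiff(M\sharp\Sigma);\bfZ_{(p)})$. Hence (iii) fails. Finally, $R$-homology isomorphisms are $\bfF_p$-homology isomorphisms, so for even $d$ the case $M=S^d$ of (ii) fails by Theorem~\ref{thm:B}.
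\end{proof}

\end{document}
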